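# A short proof of the regret bound for multi-agent information-directed sampling, for arbitrary priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Bai, Hu, Wang and Li proved that their algorithm MAIDS has Bayesian regret at most $8S^{3/2}ABH^2\sqrt{K\log(SKH)}$ in two-player zero-sum Markov games. We give a short, self-contained proof that couples two posterior samples and counts transition tables. It needs no mean environment, Bellman equation, step-by-step information formula or covering argument. It also improves the constant and removes the assumption that the prior is independent across the steps of an episode.

## 1. Known results and what is new

The bound above is Theorem 1 of Zhang et al. [1]. The only proof we know is theirs, which adapts the single-agent analysis of Hao and Lattimore [2]. Both papers assume a product prior over the $H$ steps. Both follow the scheme of Russo and Van Roy [3, 4]: bound the information ratio of Thompson sampling, then bound the total information.

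We keep this scheme and replace the proofs of both bounds.

| Task | In [1], with the parts taken from [2] | Here |
|---|---|---|
| Compare values | A mean environment and two error terms, each expanded by a Bellman-residual identity [1, Lemma 6] | One coupling |
| Relate the error to information | Factorization of the posterior, an exact step-by-step information formula [1, Lemma 7], and Pinsker's inequality | One product inequality and the Hellinger distance of whole trajectories |
| Bound the total information | A Bayes mixture and a covering in KL divergence [2, Lemma 3.3] | Counting transition tables |
| Treat the min-player | An analogous lemma, stated without proof | The same lemma |

**Credit.** Comparing a posterior sample with the true environment is standard [5]. The coupling is a folklore form of the simulation lemma, and the counting is the method of types [6, Chapter 11]. The use of Hellinger distance together with Cauchy–Schwarz on visit probabilities comes from Foster, Kakade, Qian and Rakhlin [7, §5.2.1]. Rescaled to rewards in $[0,1]$ per step, their estimate has order $H^4SA$, which is one factor of $H$ too large for this theorem.

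**The new step** is to weight each transition by the probability that the two coupled runs first separate there. These weights sum to at most one. A single test function with values in $[0,1]$ therefore handles all $H$ steps, with no assumption on the posterior.

Sharper rates are known for a different algorithm, posterior sampling. Goo and Hong [8] treat single-agent problems with arbitrary priors. Yueh et al. [9] treat games, with regret measured against the opponent's actual play. Neither result bounds the regret of MAIDS.

The whole proof is in Section 3. Section 4 contains optional complements.

## 2. Setting and theorem

**The game.** There are $S$ states, $A$ actions for the max-player and $B$ actions for the min-player. Each episode has $H$ steps and a fixed initial state. Call $x=(h,s,a,b)$ a *site*, so that there are
$$N=SABH$$
sites. Each site has a known reward in $[0,1]$. An *environment* $e$ assigns to each site a distribution $e_x$ of the next state. A trajectory $\tau$ consists of sites $x_h=(h,s_h,a_h,b_h)$ for $h=1,\dots,H$, and a final state $s_{H+1}$.

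**Policies.** As in [1], the policy classes $\Pi_A$ and $\Pi_B$ consist of Markov policies with a random seed. This convention is stated in the footnote in [1, Appendix A.1] and is used for the min-player in Appendix A.2. Since all random choices can be drawn in advance, a policy is a distribution on the finite set of deterministic Markov policies. The proof is unchanged if history-dependent policies are allowed.

A *joint policy* $\pi$ is a distribution on pairs of deterministic policies. An example is the product $(\mu,\nu)$ of two policies. The trajectory law is
$$P_e^\pi(\tau)=\pi(\tau)\prod_{h=1}^H e_{x_h}(s_{h+1}), \tag{1}$$
where $\pi(\tau)$ is the probability that the drawn pair prescribes the actions recorded in $\tau$. Let $V_e(\pi)\in[0,H]$ be the expected total reward. Both $P_e^\pi$ and $V_e(\pi)$ are linear in $\pi$.

Let $V_e^*$ be the Nash value, and let $\mu_e^*$ be a Nash policy of the max-player, chosen measurably in $e$. Thus $V_e^*\le V_e(\mu_e^*,\nu)$ for every $\nu$. Put $V_e(\mu,\dagger)=\min_{\nu\in\Pi_B}V_e(\mu,\nu)$.

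**The algorithm.** The environment $e$ is drawn once from a known prior. Let $\mathbb E_k$ be expectation under the posterior before episode $k$. Let $I_k(\pi)$ be the mutual information, under that posterior, between $e$ and a trajectory of $\pi$. Define
$$
\Gamma_k(\mu,\nu)=\frac{\big(\mathbb E_k[V_e(\mu_e^*,\nu)-V_e(\mu,\nu)]\big)^2}{I_k(\mu,\nu)},\qquad
\Lambda_k(\mu,\nu)=\frac{\big(\mathbb E_k[V_e(\mu,\nu)-V_e(\mu,\dagger)]\big)^2}{I_k(\mu,\nu)},
$$
with $0/0=0$ and $c/0=\infty$ for $c>0$. In episode $k$, MAIDS plays
$$\mu^k\in\arg\min_{\mu\in\Pi_A}\sup_{\nu\in\Pi_B}\Gamma_k(\mu,\nu),\qquad \nu^k\in\arg\min_{\nu\in\Pi_B}\Lambda_k(\mu^k,\nu).$$
Ties are broken by any rule that depends only on past trajectories. The Bayesian regret is
$$\mathrm{BR}_K=\mathbb E\sum_{k=1}^K\big(V_e^*-V_e(\mu^k,\dagger)\big).$$

> **Theorem.** For every prior on environments, whether or not it is a product over steps, MAIDS satisfies
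> $$\mathrm{BR}_K\le 2\sqrt6\;S^{3/2}ABH^2\sqrt{K\log(SKH)}.$$

Since $2\sqrt6<5$, this contains [1, Theorem 1].

**Textbook facts.** We use the chain rule for mutual information, and the bound $I(X;Y)\le\log m$ when $Y$ takes at most $m$ values. We also use maximal coupling: samples from distributions $p$ and $q$ can be drawn so that they differ with probability $\mathrm{TV}(p,q)=\frac12\sum|p-q|$. Finally, the squared Hellinger distance
$$\delta(p,q)=\sum(\sqrt p-\sqrt q)^2=2-2\sum\sqrt{pq}$$
satisfies
$$\mathrm{TV}(p,q)^2\le\delta(p,q)\le\mathrm{KL}(p\,\|\,q). \tag{2}$$
The first inequality is Cauchy–Schwarz applied to $|p-q|=|\sqrt p-\sqrt q|\,(\sqrt p+\sqrt q)$. The second follows from $-\log y\ge1-y$ with $y=\sqrt{q/p}$.

## 3. The proof

Put $C=6H^2N$.

> **Lemma 1.** Let $e$ be a random environment with any distribution. Let $\pi_e$ be a joint policy depending measurably on $e$, and let $\sigma=\mathbb E\,\pi_e$ be the mixture of these policies. Let $I(\sigma)$ be the mutual information between $e$ and $\tau\sim P_e^\sigma$. Then
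> $$\big(\mathbb E[V_e(\pi_e)-V_e(\sigma)]\big)^2\le C\,I(\sigma).$$

*Proof.* Let $f$ be an independent copy of $e$, and put $p=P_e^\sigma$ and $q=P_f^\sigma$. Since $\mathbb EV_e(\sigma)=\mathbb EV_f(\sigma)=\mathbb EV_f(\pi_e)$, the quantity being squared is
$$\Delta=\mathbb E[V_e(\pi_e)-V_f(\pi_e)].$$

*Step 1: couple two runs.* Given $e$ and $f$, put $t_x=\mathrm{TV}(e_x,f_x)$. Run $\pi_e$ in both environments with the same seeds, coupling next states maximally for as long as the runs agree. Let $w_x$ be the probability that the runs first separate on leaving site $x$. Let $d_x$ be the probability that the run in $f$ visits $x$. Then
$$|V_e(\pi_e)-V_f(\pi_e)|\le H\sum_xw_x,\qquad \sum_xw_x\le1,\qquad w_x\le d_xt_x. \tag{3}$$

By linearity, $\bar d_x=\mathbb E[d_x\mid f]$ is the probability of visiting $x$ under $q$. Since $w_x\le\sqrt{d_x}\sqrt{w_xt_x}$, Cauchy–Schwarz gives $\mathbb E[w_x\mid f]^2\le\bar d_x\,\mathbb E[w_xt_x\mid f]$. Cauchy–Schwarz over the $N$ sites and Jensen's inequality now give
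$$\Delta^2\le H^2N\sum_x(\mathbb Ew_x)^2\le H^2N\;\mathbb E\sum_x\bar d_xw_xt_x=H^2N\;\mathbb E\sum_\tau q(\tau)U(\tau), \tag{4}$$
where
$$U(\tau)=\sum_{h=1}^H w_{x_h}t_{x_h}.$$
The sites of a trajectory are distinct, so (3) gives both $U\le1$ and $U\le\sum_ht_{x_h}^2$.

*Step 2: bound the mean of $U$.* By (2), $\sum_{s'}\sqrt{e_x(s')f_x(s')}\le1-t_x^2/2$. Hence the vector $g_x=(1+t_x^2/2)\sqrt{e_xf_x}$ has total mass at most one. Using (1) and $1+U/2\le\prod_h(1+t_{x_h}^2/2)$, we get
$$\sum_\tau\sqrt{pq}\,\Big(1+\frac U2\Big)\le\sum_\tau\sigma(\tau)\prod_hg_{x_h}(s_{h+1})\le1.$$
The last inequality holds because enlarging each $g_x$ to a probability vector turns the summand into a trajectory law (1).

Rearranging gives $\sum_\tau\sqrt{pq}\,U\le\delta(p,q)$. Since $q\le(\sqrt p-\sqrt q)^2+2\sqrt{pq}$ and $0\le U\le1$, it follows that
$$\sum_\tau q\,U\le3\,\delta(p,q). \tag{5}$$

*Step 3: average.* The random distributions $p$ and $q$ are independent and identically distributed. Put $\bar p=\mathbb Ep$. A variance is at most the mean squared distance to any constant, so by (2),
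$$\mathbb E\,\delta(p,q)=2\sum_\tau\operatorname{Var}\sqrt{p(\tau)}\le2\,\mathbb E\,\delta(p,\bar p)\le2\,\mathbb E\,\mathrm{KL}(p\,\|\,\bar p)=2I(\sigma). \tag{6}$$
Combining (4), (5) and (6) proves the lemma. ∎

> **Lemma 2.** Let $\mathcal D$ be the trajectories of $K$ episodes, with each joint policy chosen as a function of the earlier trajectories. Then $I(e;\mathcal D)\le SN\log(SKH)$.

*Proof.* Let $n(x,s')\in\{0,\dots,K\}$ count the transitions from $x$ to $s'$ in $\mathcal D$. By (1), the likelihood of $\mathcal D$ is $\prod_{x,s'}e_x(s')^{n(x,s')}$ times a factor that does not involve $e$. So the posterior depends on $\mathcal D$ only through the table $n$, and
$$I(e;\mathcal D)=I(e;n)\le SN\log(K+1).$$
If $S\ge2$, then $K+1\le SKH$. If $S=1$, there is only one environment and $I(e;\mathcal D)=0$. ∎

**Proof of the Theorem.** Fix an episode $k$ and apply Lemma 1 to the posterior, once for each player.

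For any $\nu$, take $\pi_e=(\mu_e^*,\nu)$. The mixture is $(\bar\mu,\nu)$, where $\bar\mu=\mathbb E_k\mu_e^*$ does not depend on $\nu$. Thus $\sup_\nu\Gamma_k(\bar\mu,\nu)\le C$. By the choice of $\mu^k$, we get $\Gamma_k(\mu^k,\nu^k)\le C$.

Next take $\pi_e=(\mu^k,\nu_e)$, where $\nu_e$ is the first deterministic best response to $\mu^k$ in $e$, in some fixed order. With $\bar\nu=\mathbb E_k\nu_e$, the choice of $\nu^k$ gives $\Lambda_k(\mu^k,\nu^k)\le\Lambda_k(\mu^k,\bar\nu)\le C$.

Write $J_k=I_k(\mu^k,\nu^k)$. The two bounds give
$$
\begin{aligned}
\mathbb E_k[V_e^*-V_e(\mu^k,\dagger)]
&\le\mathbb E_k[V_e(\mu_e^*,\nu^k)-V_e(\mu^k,\nu^k)]+\mathbb E_k[V_e(\mu^k,\nu^k)-V_e(\mu^k,\dagger)]\\
&\le2\sqrt{CJ_k}.
\end{aligned}
$$
By the chain rule, $\sum_k\mathbb EJ_k=I(e;\mathcal D)$. Cauchy–Schwarz and Lemma 2 now give
$$\mathrm{BR}_K\le2\sqrt{CK\,I(e;\mathcal D)}\le2\sqrt6\;HN\sqrt{SK\log(SKH)}. \tag{7}$$
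Substituting $N=SABH$ finishes the proof. ∎

## 4. Complements

Nothing in this section is needed for the Theorem. Assume $S\ge2$ and put $L=\log(SKH)$. We make no claim about Compressed-MAIDS [1, Theorem 3], which has a different learning target.

### 4.1 Time-homogeneous games

Suppose the same unknown kernel is used at every step. Such priors are not products, so [1] does not cover them. In Lemma 2 the counts can now be pooled over $h$, which gives $I(e;\mathcal D)\le S^2AB\log(KH+1)$. The first inequality in (7) yields
$$\mathrm{BR}_K\le2\sqrt6\;S^{3/2}ABH^{3/2}\sqrt{K\log(KH+1)}.$$

### 4.2 A better constant for product priors

For product priors, Step 1 can instead be combined with the information formula of [2], which we rederive from (1).

By (1), every posterior is again a product over steps. Replace the independent copy by the constant $f=\mathbb Ee$. Then $\mathbb EP_e^\sigma=P_f^\sigma$, so the formula for $\Delta$ and Step 1 still hold. They give $\Delta^2\le H^2N\sum_x\bar d_x\,\mathbb Et_x^2$.

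Taking logarithms in (1) and then applying Pinsker's inequality,
$$I(\sigma)=\sum_x\mathbb E\big[P_e^\sigma(\text{visit }x)\,\mathrm{KL}(e_x\|f_x)\big]=\sum_x\bar d_x\,\mathbb E\,\mathrm{KL}(e_x\|f_x)\ge2\sum_x\bar d_x\,\mathbb Et_x^2. \tag{8}$$
The second equality holds because the probability of visiting $x$ involves only the kernels of earlier steps, which are independent of $e_x$. So one may take $C=H^2N/2$, and the constant in the Theorem becomes $\sqrt2$.

### 4.3 The regularized algorithm

Put $F_\pm(\pi)=\mathbb E_kV_e(\pi)\pm\lambda I_k(\pi)$. Reg-MAIDS chooses $\mu^k$ to maximize $\min_\nu F_+(\mu,\nu)$, and then $\nu^k$ to minimize $F_-(\mu^k,\nu)$.

Use the same two applications of Lemma 1 as above, together with $\sqrt{CI}\le\lambda I+C/(4\lambda)$:
$$
\begin{aligned}
\mathbb E_kV_e^*&\le\min_\nu F_+(\bar\mu,\nu)+\frac C{4\lambda}\le F_+(\mu^k,\nu^k)+\frac C{4\lambda},\\
\mathbb E_kV_e(\mu^k,\dagger)&\ge F_-(\mu^k,\bar\nu)-\frac C{4\lambda}\ge F_-(\mu^k,\nu^k)-\frac C{4\lambda}.
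\end{aligned}
$$
Subtracting, summing over $k$ and applying Lemma 2 gives $\mathrm{BR}_K\le KC/(2\lambda)+2\lambda SNL$. With the value $\lambda=\sqrt{2KH^2/(SL)}$ used in [1], this is
$$\mathrm{BR}_K\le\frac7{\sqrt2}\,S^{3/2}ABH^2\sqrt{KL}.$$
Since $7/\sqrt2<8$, this proves [1, Theorem 2], again for arbitrary priors.

### 4.4 General-sum games

Consider $m$ players with $A$ joint actions and a product prior, as in [1, Theorem 4]. Both lemmas hold with $N=SAH$, for each player's value $V^{(i)}$. The regret is the sum, over episodes and players, of the gain from a best unilateral deviation in the true environment.

The algorithm plays a Nash or coarse correlated equilibrium $\pi^k$ for the payoffs $F_i=\mathbb E_kV_e^{(i)}+\lambda I_k$. By the identity in (8), these are exactly the mean-environment payoffs used in [1].

Let $\pi_e$ be $\pi^k$ with player $i$ switched to a best response in $e$. The mixture $\sigma$ is also a unilateral deviation from $\pi^k$. Lemma 1 and the equilibrium property give
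$$\mathbb E_kV_e^{(i)}(\pi_e)\le F_i(\sigma)+\frac C{4\lambda}\le F_i(\pi^k)+\frac C{4\lambda}.$$
By Lemma 2, the Bayesian regret is at most $m\big(KC/(4\lambda)+\lambda SNL\big)$. For $\lambda=\sqrt{KH^2/(SL)}$ and $C=6H^2N$, this equals $\frac52\,mS^{3/2}AH^2\sqrt{KL}$, which implies the bound of [1, Theorem 4]. (The formula for $\lambda$ in [1] is printed with $HK^2$ in place of $KH^2$. The final calculation there also requires $KH^2$.)
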